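\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Da}{|D|^{\alpha}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\px}{\partial_x}
\newcommand{\eps}{\varepsilon}
\newcommand{\nH}[1]{\|#1\|_{\cH}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[$N$-solitons of the fractional KdV equation]{Existence, uniqueness and sharp asymptotics of $N$-solitons for the fractional Korteweg-de Vries equation}
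\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the solutions of the fractional Korteweg-de Vries equation
$$\partial_tu-\px\left(\Da u-u^2\right)=0$$
that converge in the energy space, as $t\to+\infty$, to a sum of $N$ solitary waves with distinct speeds. In the whole sub-critical range $\alpha\in(\frac12,2)$, there is exactly one such solution for each choice of speeds and asymptotic positions. In the super-critical range $\alpha\in(\frac13,\frac12)$, they form an $N$-parameter family. All these solutions are smooth for large times. They approach the sum of solitary waves at the rate $t^{-1-\alpha}$ in every Sobolev space, and this rate is optimal for $N\ge2$. We assume neither well-posedness in the energy space nor an a priori rate of convergence. We also show that the rate $t^{-1-\alpha}$ is impossible when $\alpha=\frac12$ and $N\ge2$.

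This improves a theorem of Eychenne, who obtained existence in the energy space with the rate $t^{-\alpha/2}$ for $\alpha\in(\frac12,2)$, conditionally when $\alpha\le\frac67$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The fractional Korteweg-de Vries equation}
This paper concerns real-valued solutions of
\begin{equation}\label{fkdv}
\partial_tu=\px\left(\Da u-u^2\right),\qquad x\in\R,\qquad \tfrac13<\alpha<2,
\end{equation}
where $\Da$ is the Fourier multiplier with symbol $|\xi|^\alpha$. The family contains the Benjamin-Ono equation ($\alpha=1$) and has the KdV equation as its endpoint $\alpha=2$. Smooth solutions conserve the mass $\int u^2$ and the energy $\int(\frac12u\Da u-\frac13u^3)$, so the energy space is $\cH=H^{\alpha/2}(\R)$. The mass is scale invariant for $\alpha=\frac12$, and the energy for $\alpha=\frac13$.

By the classical theory \cite{ABFS}, \eqref{fkdv} is locally well-posed in $H^s$ for $s>\frac32$, and a solution with data in $H^\infty$ remains in $H^\infty$ as long as its $H^2$ norm is bounded. We use no other result on the Cauchy problem. Global well-posedness in $\cH$ holds for $\alpha>\frac67$, see \cite{IK,HIKK,MPV}. The following notion makes sense for every $\alpha$.

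\begin{definition}
A \emph{smooth solution} on an interval $I$ is a solution in $C^\infty(I:H^\infty)$. An \emph{energy solution} is a function $u\in C(I:\cH)$ which, on a neighborhood in $I$ of each time, is a uniform limit in $\cH$ of smooth solutions.
\end{definition}

Solutions in $C(I:H^s)$ with $s>\frac32$ are energy solutions, and so are those of \cite{IK,HIKK,MPV} with data in $\cH$. For $\alpha>1$, every distributional solution in $C(I:\cH)$ is an energy solution, by the unconditional uniqueness theorem of \cite{MV}.

\subsection{Solitary wave solutions}
The solitary waves are $Q_c(x-ct)$, where $c>0$, $Q_c(x)=cQ(c^{1/\alpha}x)$, and $Q$ is the ground state of $\Da Q+Q=Q^2$. There is no finite energy solitary wave of positive speed for $\alpha\le\frac13$, see \cite{LPS}. Set $\cL_c=\Da+c-2Q_c$. We quote the following facts.

\begin{theorem}[\cite{W,FL,KS,An}]\label{thQ}
Let $\alpha\in(\frac13,2)$ and $c>0$.
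\begin{enumerate}
\item The function $Q$ is even and positive, it belongs to $H^\infty$, and $Q(x)\le C\langle x\rangle^{-1-\alpha}$.
\item The operator $\cL_c$ has essential spectrum $[c,\infty)$, exactly one negative eigenvalue, which is simple, and $\ker\cL_c=\R Q_c'$.
\item If $\alpha<\frac12$, there are $e_c>0$ and a real $Y_c\in H^\infty\setminus\{0\}$ such that $\px\cL_cY_c=e_cY_c$.
\end{enumerate}
\end{theorem}

Item (3) is Theorem 1.2 of \cite{An}, applied to the ground state. We also need
\begin{equation}\label{decay}
|Q^{(k)}(x)|\le C_k\langle x\rangle^{-1-\alpha-k},\qquad \lim_{|x|\to\infty}|x|^{1+\alpha}Q(x)=a_0:=\frac{\Gamma(1+\alpha)}{\pi}\sin\frac{\pi\alpha}2\int Q^2 .
\end{equation}
Such estimates are known (see \cite{KMR,EV1}), and Appendix \ref{appQ} contains a short proof. The function $\Lambda Q_c=\partial_cQ_c$ satisfies the same upper bounds as $Q_c$, and
\begin{equation}\label{Lam}
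\cL_c\Lambda Q_c=-Q_c,\qquad \int Q_c\,\Lambda Q_c=\frac{2\alpha-1}{2\alpha c}\int Q_c^2 .
\end{equation}

\subsection{$N$-soliton solutions}
From now on we fix speeds $0<c_1<\dots<c_N$. For $y\in\R^N$ we write $R[y]=\sum_jQ_{c_j}(\cdot-y_j)$.

\begin{definition}
An \emph{$N$-soliton} is an energy solution $u$ on a half-line $[T,\infty)$ for which there is a continuous $y:[T,\infty)\to\R^N$ such that, as $t\to\infty$,
$$\nH{u(t)-R[y(t)]}\to0\qquad\text{and}\qquad|y_j(t)-y_k(t)|\to\infty\quad(j\ne k).$$
It has \emph{positions} $X\in\R^N$ if moreover $y_j(t)-c_jt\to X_j$ for all $j$.
\end{definition}

For the generalized KdV equations, Martel \cite{M05} proved existence, uniqueness and smoothness of $N$-solitons in the sub-critical and critical cases. In the super-critical case, existence is due to C\^ote, Martel and Merle \cite{CMM} and the classification to Combet \cite{Co}. These works rely on the exponential decay of the solitary waves. For $\alpha=1$, complete integrability gives explicit $N$-solitons \cite{Ca}, as well as asymptotic stability \cite{BKV} and soliton resolution \cite{GGM}.

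For the other values of $\alpha$, the closest earlier result is that of Eychenne \cite{E}. For $\alpha\in(\frac12,2)$, he constructed a solution $U\in C([T_0,\infty):\cH)$ such that
$$\nH{U(t)-R[\rho(t)]}\le Ct^{-\alpha/2},\qquad|\rho_j(t)-c_jt|\le t^{1-\alpha/4}.$$
When $\alpha\le\frac67$, his proof assumes global well-posedness and weak continuity of the flow in $\cH$. He asked whether the trajectories are asymptotically straight, whether $U$ is smooth, and whether it is unique. Our main result answers these questions, removes the assumptions, and extends to the super-critical range.

\begin{theorem}\label{main}
Let $\alpha\in(\frac13,2)$, $\alpha\ne\frac12$.
\begin{enumerate}
\item \emph{(Existence)} For every $X\in\R^N$, there is a smooth $N$-soliton with positions $X$.
\item \emph{(Asymptotics)} Every $N$-soliton $u$ is smooth for large $t$ and has positions $X\in\R^N$. There are $C^1$ functions $\rho_j$ such that, for all $s\ge0$ and large $t$,
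\begin{equation}\label{rate}
\|u(t)-R[\rho(t)]\|_{H^s}\le\frac{C_s}{t^{1+\alpha}},\qquad|\rho_j'(t)-c_j|\le\frac{C}{t^{1+\alpha}},
\end{equation}
and $\rho_j(t)=c_jt+X_j+\sigma_jt^{-\alpha}+o(t^{-\alpha})$, where
\begin{equation}\label{sigma}
\sigma_j=\frac{2a_0}{\alpha}\sum_{k\ne j}\frac{c_k^{-1/\alpha}}{|c_j-c_k|^{1+\alpha}}\left(\frac{\alpha c_j}{(2\alpha-1)(c_j-c_k)}-1\right).
\end{equation}
If $N\ge2$, the rate is optimal: $\liminf_{t\to\infty}t^{1+\alpha}\inf_{y\in\R^N}\|u(t)-R[y]\|_{L^2}>0$.
\item \emph{(Uniqueness)} If $\alpha>\frac12$, two $N$-solitons with the same positions coincide for large $t$.
\item \emph{(Classification)} Let $\alpha<\frac12$ and $X\in\R^N$. For every large $T$, there is a family $U_{T,\zeta}$ of smooth $N$-solitons on $[T,\infty)$ with positions $X$, indexed by the ball $\{\zeta\in\R^N:|\zeta|<T^{-3/2}\}$, such that $\zeta\mapsto U_{T,\zeta}(T)\in\cH$ is bi-Lipschitz. Every $N$-soliton with positions $X$ coincides on $[T,\infty)$, for each sufficiently large $T$, with exactly one $U_{T,\zeta}$. The difference of two of them decays exponentially in $\cH$.
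\end{enumerate}
\end{theorem}

The exponent $\frac12$ has to be excluded, because \eqref{rate} is false there.

\begin{proposition}\label{crit}
Let $\alpha=\frac12$ and $N\ge2$. Then no $N$-soliton satisfies $\nH{u(t)-R[y(t)]}=o(t^{-1})$.
\end{proposition}

\begin{remark}
For $\alpha>\frac67$, the solution of \cite{E} is an $N$-soliton in the above sense, so Theorem \ref{main} applies to it. For $\alpha=1$ we have $Q=2/(1+x^2)$ and $a_0=2$. Then $\sigma_j=4\sum_{k\ne j}(c_j-c_k)^{-3}$, in agreement with the motion of the poles of the explicit solutions \cite{Ca}.
\end{remark}

\begin{remark}
Two questions are not settled here. We do not construct or classify $N$-solitons for $\alpha=\frac12$. For $\alpha\le1$, we make no claim about distributional solutions that are not energy solutions.
\end{remark}

Waves with algebraic tails and equal limiting speeds were constructed by Eychenne and Valet \cite{EV2} for the fractional modified KdV equation, and by Lan and Wang \cite{LW} for generalized Benjamin-Ono equations; the latter paper also contains a uniqueness result in that regime. For equations without the monotonicity properties of KdV type, classification results often assume a rate of convergence. See C\^ote and Friederich \cite{CF} for the Schr\"odinger equation, and Martel and Merle \cite{MM26} for the energy-critical wave equation.

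\subsection{Outline of the proof of Theorem \ref{main}}
We keep the compactness scheme of \cite{Me,M05,E}, and the combination of localized masses and energies used in \cite{MMT,M05,E}. The super-critical case also uses the topological argument of \cite{CMM}. Three further steps are needed.

First, we apply monotonicity to the difference $w$ between the solution and an approximate solution, with weights that vary on the scale $t$. The non-local commutators are then integrable in time. The result is a backward estimate without loss: $w$ is bounded by the time integral of the error of the approximate solution (Proposition \ref{key}). It applies to any energy solution close to the sum of solitary waves.

Second, the decay obtained in this way is integrable. This allows us to bound all Sobolev norms by Kato's smoothing effect \cite{Ka,GV}, with weights attached to the solitary waves. No higher order modified energy is needed. The construction takes place among smooth solutions, which is why it is unconditional.

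Third, to compare two $N$-solitons, we cut one of them into $N$ pieces and translate each piece separately. The error is $O(t^{-7/3})$ times the size of the translations. It can therefore be integrated twice, as the generalized kernel of $\px\cL_c$ requires.

Section \ref{sec:cons} contains the construction, assuming two a priori estimates. Section \ref{sec:weight} states the weighted estimates, and Section \ref{sec:est} proves the a priori estimates. Theorem \ref{main} is proved in Section \ref{sec:class}, and Proposition \ref{crit} in Section \ref{sec:crit}. The appendices contain the remaining technical proofs.

\subsection{Notation}
\begin{enumerate}
\item We write $\|\cdot\|$ and $\ip\cdot\cdot$ for the norm and scalar product of $L^2(\R)$. Constants in $C$, $\lesssim$ and $O(\cdot)$ may depend on $\alpha$, on $c=(c_1,\dots,c_N)$ and on regularity indices, but not on $t,T,S,\zeta$. Since $\alpha>\frac13$, Sobolev's inequality gives
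\begin{equation}\label{prod}
\Big|\int f_1f_2f_3\Big|\lesssim\nH{f_1}\nH{f_2}\nH{f_3},\qquad\|f_1f_2\|\lesssim\nH{f_1}\|f_2\|_{H^\alpha}.
\end{equation}
\item Let $\beta=\frac1{10}\min(c_1,c_2-c_1,\dots,c_N-c_{N-1})$ and $\Omega=\{(t,\rho):t\ge1,\ |\rho_j-c_jt|\le\beta t\text{ for all }j\}$. Let $\gamma=1+\alpha+\min(\alpha,\frac12)$, so that $\gamma>\frac53$.
\item Given $\rho$, we write $R=R[\rho]$, and $R_j$, $\Lambda R_j$, $\cL_j$ for $Q_{c_j}$, $\Lambda Q_{c_j}$, $\cL_{c_j}$ translated by $\rho_j$. On $\Omega$, for $f\in\{R_j,\Lambda R_j\}$ and $k\ne j$, \eqref{decay} gives
\begin{equation}\label{tails}
\begin{gathered}
\|\px^lf\|_{L^\infty(|x-\rho_j|\ge\beta t)}+t^{-1/2}\|\px^lf\|_{L^2(|x-\rho_j|\ge\beta t)}\lesssim t^{-1-\alpha-l},\\
\|fR_k\|_{H^s}+|\ip f{\px^lR_k}|\lesssim t^{-1-\alpha}.
\end{gathered}
\end{equation}
\item If $\alpha<\frac12$, let $Z_c^-=\cL_cY_c$ and $Z_c^+(x)=Z_c^-(-x)$. Then
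\begin{equation}\label{Z}
-\cL_c\px Z_c^\pm=\pm e_cZ_c^\pm,\qquad\ip{Z_c^\pm}{Q_c'}=0.
\end{equation}
We set $Z_j^\pm=Z_{c_j}^\pm(\cdot-\rho_j)$, $z_j^\pm=\ip w{Z_j^\pm}$, $z=(z_j^-)_{j=1}^N$ and $e_*=\min_je_{c_j}$. If $\alpha>\frac12$, we set $z=0$ and $e_*=1$.
\end{enumerate}

\section{Construction of the asymptotic $N$-solitons}\label{sec:cons}

\subsection{Modulation of the geometrical parameters}

\begin{lemma}\label{mod}
There are $\eps_0,\delta_0>0$ with the following property. Let $u$ be an energy solution on $I$ and let $y:I\to\R^N$ be continuous. Let $r(t,\rho)$ be $C^1$ with values in $H^2$ for $|\rho-y(t)|\le1$. Assume that, on $I$,
$$\eps(t):=\nH{u-R[y]}+\max_{j\ne k}|y_j-y_k|^{-1}+\sup_\rho\|(r,\partial_tr,\nabla_\rho r)\|_{H^2}\le\eps_0 .$$
Then there is a unique $\rho(t)$ with $|\rho-y|\le\delta_0$ such that $w=u-R[\rho]-r(t,\rho)$ satisfies
\begin{equation}\label{orth}
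\ip w{\px R_j}=0,\qquad1\le j\le N.
\end{equation}
It depends continuously on $u$, it is $C^1$ in time, and
$$|\rho-y|+\nH w\lesssim\nH{u-R[y]}+\|r(t,y)\|_{H^2},\qquad|\rho'-c|\lesssim\eps(t).$$
\end{lemma}

\begin{proof}
Let $\Psi_j(t,\rho)$ be the left side of \eqref{orth}. It is $C^1$, because $u\in C^1(I:H^{-2})$. Using \eqref{fkdv} and the equation of $Q_{c_j}$, we find
$$\partial_{\rho_k}\Psi_j=\delta_{jk}\|Q_{c_j}'\|^2+O(\eps+|\rho-y|),\qquad\partial_t\Psi_j=-c_j\|Q_{c_j}'\|^2+O(\eps+|\rho-y|).$$
Moreover $|\Psi(t,y)|\lesssim\|u-R[y]\|+\|r(t,y)\|$. Hence $\rho\mapsto(\rho_j-\|Q'_{c_j}\|^{-2}\Psi_j(t,\rho))_j$ is a contraction of the ball $|\rho-y|\le\delta_0$. Its fixed point is $\rho(t)$, and the implicit function theorem gives the remaining assertions.
\end{proof}

\subsection{Approximate solutions}

\begin{definition}
A \emph{$K$-profile} is a pair $(V,v)$ of functions of $(t,\rho)$, defined on a subdomain of $\Omega$. Here $V=R[\rho]+r(t,\rho)$ with $r$ of class $C^1$ with values in every $H^s$, $v$ is continuous with values in $\R^N$, and
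\begin{equation}\label{prof}
\|(r,\partial_tr,\nabla_\rho r)\|_{H^2}+|v-c|\le Kt^{-4/3}.
\end{equation}
Its \emph{error} is $\cS=\partial_tV+v\cdot\nabla_\rho V-\px(\Da V-V^2)$. A \emph{decomposition} of $u$ along the profile is an identity $u(t)=V(t,\rho(t))+w(t)$, where $\rho$ is $C^1$ and \eqref{orth} holds.
\end{definition}

The interaction between the solitary waves is described by
$$q_j=\sum_{k\ne j}Q_{c_k}(\rho_j-\rho_k)=O(t^{-1-\alpha}),\qquad p_j=\sum_{k\ne j}Q_{c_k}'(\rho_j-\rho_k)=O(t^{-2-\alpha}).$$

\begin{lemma}\label{inter}
On $\Omega$, for every $s$,
$$\px\Big(R^2-\sum_jR_j^2\Big)=2\sum_j\Big(q_j\px R_j+p_j\px\big((x-\rho_j)R_j\big)\Big)+O_{H^s}(t^{-5/2-\alpha}).$$
\end{lemma}

\begin{proof}
Let $P_{jk}$ be the first order Taylor polynomial of $R_k$ at $\rho_j$. For $j\ne k$ and $l\ge1$, we have to bound $\px^l(R_jR_k-P_{jk}R_j-P_{kj}R_k)$ in $L^2$. For $|x-\rho_j|\le\beta t$, \eqref{decay} gives $|\px^i(R_k-P_{jk})|\lesssim t^{-3-\alpha}\langle x-\rho_j\rangle^{2-i}$, hence $|\px^l((R_k-P_{jk})R_j)|\lesssim t^{-3-\alpha}$. For $|x-\rho_j|\ge\beta t$, we have $|\px^l(P_{jk}R_j)|\lesssim t^{-2-\alpha}|x-\rho_j|^{-1-\alpha}$. The same bounds hold with $j$ and $k$ exchanged. At distance at least $\beta t$ from both centers, \eqref{tails} bounds the $L^2$ norm of $\px^l(R_jR_k)$ by $Ct^{-5/2-2\alpha}$.
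\end{proof}

For $\alpha\ne\frac12$, set
$$\kappa_j=\frac{2\alpha c_j}{2\alpha-1},\qquad\nu_j=-\kappa_j\sum_{k\ne j}\frac{Q_{c_k}(\rho_j-\rho_k)}{c_j-c_k},\qquad\text{so that}\quad c\cdot\nabla_\rho\nu_j=-\kappa_jp_j .$$
The next lemma uses a truncated non-decaying correction, a device familiar from \cite{MM11}.

\begin{lemma}[The main profile]\label{mainprof}
There are functions $A_j(t)$ with $\|A_j(t)\|_{H^s}\lesssim t^{1/2}$ such that
$$r=\sum_j\big(\nu_j\Lambda Q_{c_j}+p_jA_j(t)\big)(\cdot-\rho_j),\qquad v_j=c_j+\nu_j+2q_j$$
define a profile on $\Omega$ satisfying, for every $s$,
$$\|(r,\partial_tr,\nabla_\rho r)\|_{H^s}+|v-c|\lesssim t^{-1-\alpha},\qquad\|\cS\|_{H^s}\lesssim t^{-1-\gamma}.$$
\end{lemma}

\begin{proof}
Let $G_j=2(xQ_{c_j})'-\kappa_j\Lambda Q_{c_j}$. By \eqref{Lam}, $\ip{G_j}{Q_{c_j}}=0$. Hence $\Gamma_j(x)=\int_0^xG_j$ is bounded and $\int\Gamma_jQ_{c_j}'=0$. Let $\chi_t=\chi(\cdot/t)$, where $\chi\in C_c^\infty(-\beta,\beta)$ equals $1$ near $0$. Let $\Pi$ be the orthogonal projection onto $(Q'_{c_j})^\perp$. By Theorem \ref{thQ} and elliptic regularity, $\cL_{c_j}^{-1}\Pi$ is bounded on $H^s$. Define
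$$B_j=\cL_{c_j}^{-1}\Pi(\chi_t\Gamma_j),\qquad A_j=\chi_tB_j.$$
Then $\|B_j\|_{H^s}+t\|\partial_tB_j\|_{H^s}\lesssim t^{1/2}$. Since $\ip{\chi_t\Gamma_j}{Q'_{c_j}}=O(t^{-1-\alpha})$, we have $\px\cL_{c_j}B_j=G_j+O_{H^s}(t^{-1/2})$. By \eqref{c4} below, $[\px\cL_{c_j},\chi_t]$ has norm $O(t^{-1})$ from $H^{s+2}$ to $H^s$. Therefore
$$t^{-1}\|A_j\|_{H^s}+\|\partial_tA_j\|_{H^s}+\|\px\cL_{c_j}A_j-G_j\|_{H^s}\lesssim t^{-1/2}.$$
The bounds on $r$ and $v$ follow.

Let $r_j$ be the $j$-th term of $r$. Expanding $\cS$ gives
\begin{align*}
\cS={}&-\sum_j(v_j-c_j)\px R_j+\px\Big(R^2-\sum_jR_j^2\Big)+\sum_j\Big((c\cdot\nabla_\rho\nu_j)\Lambda R_j-\px\cL_jr_j\Big)\\
&+\sum_j\Big(\big((v-c)\cdot\nabla_\rho\nu_j\big)\Lambda R_j+\big((v\cdot\nabla_\rho p_j)A_j+p_j\partial_tA_j\big)(\cdot-\rho_j)-(v_j-c_j)\px r_j\Big)\\
&+\px\Big(r^2+2\sum_{j\ne k}R_kr_j\Big).
\end{align*}
The last two lines are $O_{H^s}(t^{-5/2-\alpha}+t^{-2-2\alpha})$, by \eqref{tails} and because $A_j$ is supported in $[-\beta t,\beta t]$. In the first line,
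$$-\px\cL_jr_j=\nu_j\px R_j-p_jG_j(\cdot-\rho_j)+O_{H^s}(t^{-5/2-\alpha}).$$
By Lemma \ref{inter} and the choice of $v_j$ and $G_j$, all the explicit terms of that line cancel.
\end{proof}

\subsection{The a priori estimates}
The following two results are proved in Section \ref{sec:est}. In them, $v$ and $\cS$ are evaluated at $(t,\rho(t))$.

\begin{proposition}[Backward estimate]\label{key}
Let $\alpha\ne\frac12$ and $K\ge1$. There is $C=C(K)$ such that, for every $\eta>0$, the following holds if $\eps>0$ is small enough. Let $u$ be an energy solution on $[T,S]$, with $T\ge1/\eps$. Assume that it has a decomposition along a $K$-profile with $\nH w+\nH\cS\le\eps$. Then, on $[T,S]$,
\begin{gather}
|\rho'-v|\le C(\nH w+\nH\cS),\label{k1}\\
\sup_{[t,S]}\nH w\le C\Big(\nH{w(S)}+|z(t)|+\int_t^S\nH\cS\Big),\label{k2}\\
\frac d{dt}|z|\le-e_*|z|+\eta\nH w+C\nH\cS .\label{k3}
\end{gather}
The last inequality holds almost everywhere, and at every time where $z\ne0$.
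\end{proposition}

\begin{proposition}[Higher regularity]\label{high}
Let $T$ be large enough, and let $u$ be a smooth solution on $[T,S]$. Assume that it has a decomposition along the main profile with $\nH w\le t^{-4/3}$ and $\|w\|_{H^{16}}\le1$. Then, for every integer $k\ge2$,
$$\|w(t)\|_{H^k}^2\le C_k\big(\|w(S)\|_{H^k}^2+t^{-1/6}\big),\qquad t\in[T,S].$$
\end{proposition}

\subsection{Bootstrap setting and construction}
Fix $X\in\R^N$. Let $\mathcal B_T=\{\zeta\in\R^N:|\zeta|<T^{-3/2}\}$ if $\alpha<\frac12$, and $\mathcal B_T=\{0\}$ if $\alpha>\frac12$. Let $\mathcal U_T$ be the set of energy solutions on $[T,\infty)$ that have a decomposition along the main profile with $z(T)\in\mathcal B_T$ and
\begin{equation}\label{B1}
|\rho(t)-ct-X|\le t^{-1/4},\qquad\nH{w(t)}\le t^{-4/3}.
\end{equation}
Every element of $\mathcal U_T$ is an $N$-soliton with positions $X$.

\begin{proposition}\label{exist}
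There is $T_0$ such that, for all $T\ge T_0$ and $\zeta\in\mathcal B_T$, there is a smooth solution $U_{T,\zeta}\in\mathcal U_T$ with
\begin{equation}\label{unif}
z(T)=\zeta,\qquad\nH{w(t)}\le Ct^{-3/2},\qquad\|w(t)\|_{H^k}\le C_k\quad\text{for all }k\text{ and }t\ge T.
\end{equation}
\end{proposition}

\begin{proof}
\emph{First step: the bootstrap.} Let $S>T$ and $\rho^S=cS+X$. Let $u$ be the smooth solution with $u(S)=V(S,\rho^S)+w^S$, where $w^S$ is chosen as follows. If $\alpha>\frac12$, we take $w^S=0$. If $\alpha<\frac12$, we introduce a parameter $\lambda$ in the closed unit ball of $\R^N$. We let $w^S$ be the combination of the $2N$ almost orthogonal functions $\px R_j$, $Z_j^-$ for which \eqref{orth} holds and $z(S)=S^{-3/2}\lambda$. In both cases $\|w^S\|_{H^k}\lesssim S^{-3/2}$.

Let $t^*$ be the infimum of the $t_1\in[T,S]$ such that, on $[t_1,S]$, the solution $u$ exists and has a decomposition satisfying \eqref{B1} and
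\begin{equation}\label{B2}
\|w(t)\|_{H^{16}}\le1,\qquad|z(t)|\le t^{-3/2}.
\end{equation}
By the local theory and Lemma \ref{mod}, $u$ and its decomposition extend to a neighborhood of $[t^*,S]$. On $[t^*,S]$, \eqref{k2} gives $\nH w\lesssim t^{-3/2}$. Then \eqref{k1} gives $|\rho'-c|\lesssim t^{-4/3}$, hence $|\rho-ct-X|\lesssim t^{-1/3}$. Proposition \ref{high} gives $\|w\|_{H^k}^2\le C_kt^{-1/6}$. So for $T_0$ large, \eqref{B1} and the first inequality in \eqref{B2} are strict on $[t^*,S]$. If $\alpha>\frac12$, it follows that $t^*=T$.

\emph{Second step: the choice of $\lambda$ when $\alpha<\frac12$.} At a time of $[t^*,S]$ where $|z|=t^{-3/2}$, \eqref{k3} gives
$$\frac d{dt}\big(t^{3/2}|z|\big)\le\frac3{2t}-e_*+C\eta+Ct^{1/2-\gamma}<0,$$
provided that $\eta$ is small and $T_0$ is large. Such a time must therefore be $t^*$, and the exit is transversal. With the continuity of the flow in $H^{16}$, this shows that $t^*$ is a continuous function of $\lambda$, and that $t^*=S$ when $|\lambda|=1$.

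Thus $\lambda\mapsto(t^*)^{3/2}z(t^*)$ is a continuous map of the closed unit ball into itself which is the identity on the sphere. By the no-retraction theorem it is onto. Choose $\lambda$ with image $T^{3/2}\zeta$. This point is interior, so $t^*=T$ and $z(T)=\zeta$.

\emph{Third step: compactness.} Let $S=S_n\to\infty$. The corresponding $u_n$ and $\partial_tu_n$ are bounded in every $H^k$ on $[T,S_n]$, and $\rho_n'$ is bounded. Along a subsequence, $\rho_n\to\rho$ and $u_n\to U$ locally uniformly, with $u_n(t)\rightharpoonup U(t)$ in $H^k$ for all $t$ and $k$. The limit $U$ solves \eqref{fkdv} and is bounded in every $H^k$, so it is a smooth solution. The properties \eqref{orth}, \eqref{B1} and \eqref{unif} pass to the limit, and $\rho$ is $C^1$ by Lemma \ref{mod}.
\end{proof}

\section{Weighted estimates}\label{sec:weight}

For $1\le j<N$, choose $\Theta_j\in C_c^\infty(c_j+4\beta,c_{j+1}-4\beta)$ with $\int\Theta_j^2=1$, and set
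$$\phi_j(t,x)=\int_{x/t}^\infty\Theta_j^2,\qquad\theta_j(t,x)=t^{-1/2}\Theta_j(x/t).$$
Let $\phi_0=0$, $\phi_N=1$, $\theta_N=0$ and $\psi_j=\phi_j-\phi_{j-1}$. Then
$$\px\phi_j=-\theta_j^2,\qquad\partial_t\phi_j=\frac xt\theta_j^2,\qquad\sum_j\psi_j=1.$$
On $\Omega$, we have $\psi_j=\delta_{jk}$ for $|x-\rho_k|\le3\beta t$.

The next two lemmas are proved in Appendix \ref{appC}. They play the role of the weighted commutator estimates of \cite{KMR,E}.

\begin{lemma}\label{comm}
Let $\Phi$ be smooth and real with $\Phi'\in C_c^\infty$. For $t\ge1$, let $\varphi=\Phi(\cdot/t)$ and $K_\varphi=\px[\Da,\varphi]-\alpha\varphi_x\Da$. Then, for all $s\in\R$, with constants depending on $\Phi$,
\begin{align}
\|[\Da,\varphi]w\|&\lesssim t^{-1/3}\nH w,\label{c1}\\
\|K_\varphi w\|_{H^s}&\lesssim t^{-4/3}\|w\|_{H^{s+\max(\alpha-1,0)}},\label{c2}\\
|\ip{\Da w}{K_\varphi w}|&\lesssim t^{-4/3}\nH w^2 .\label{c3}
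\end{align}
\end{lemma}

We will use two consequences. Since $[\px\Da,\varphi]=(1+\alpha)\varphi_x\Da+K_\varphi$, we have
\begin{equation}\label{c4}
\|[\px\Da,\varphi]w\|_{H^s}\lesssim t^{-1}\|w\|_{H^{s+2}} .
\end{equation}
By \eqref{c1},
\begin{equation}\label{c5}
\int\varphi^2w\Da w=\big\||D|^{\alpha/2}(\varphi w)\big\|^2+O(t^{-1/3}\nH w^2).
\end{equation}

\begin{lemma}\label{kato}
Let $\omega_0=\frac\pi2-\arctan x$ and $\vartheta=\langle x\rangle^{-1}$. For every integer $k\ge1$, every $M>0$ and all $w\in H^\infty$,
$$\ip{\px\Da\px^kw}{\omega_0\px^kw}\ge M\|\vartheta w\|_{H^k}^2-C_{k,M}\|w\|^2 .$$
\end{lemma}

\section{Proof of the a priori estimates}\label{sec:est}

We work under the assumptions of Proposition \ref{key}, and constants may depend on $K$. The value $\alpha=\frac12$ is allowed in Subsections \ref{ss:mono} and \ref{ss:mass}.

\subsection{Monotonicity}\label{ss:mono}
Set $\ell=\rho'-v$, $n=2Vw+w^2$ and $m=\Da w-n$. The equation of $w$ is
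\begin{equation}\label{eqw}
\partial_tw=\px m+F,\qquad F=\sum_j\ell_j(\px R_j-\partial_{\rho_j}r)-\cS .
\end{equation}
Differentiating \eqref{orth} gives
$$0=-\ip m{\px^2R_j}+\ip F{\px R_j}-(v_j+\ell_j)\ip w{\px^2R_j}.$$
By \eqref{tails} and \eqref{prof}, this reads $\|Q_{c_j}'\|^2\ell_j=O(\eps|\ell|+\nH w+\nH\cS)$. This proves \eqref{k1}; in particular $|\ell|\le1$.

Write $\dot V=\frac d{dt}V(t,\rho(t))$, and define
$$M_j=\frac12\int\phi_jw^2,\qquad E_j=\int\phi_j\Big(\frac12w\Da w-Vw^2-\frac13w^3\Big),\qquad\cD_j=\nH{\theta_jw}^2,\qquad\cD=\sum_j\cD_j .$$

\begin{lemma}\label{flux}
In the sense of distributions in time,
\begin{gather}
C^{-1}\cD_j-Ct^{-4/3}\nH w^2\le M_j'+\int\phi_jV_xw^2-\ip F{\phi_jw}\le C\cD_j+Ct^{-4/3}\nH w^2,\label{fM}\\
E_j'+\int\phi_j\dot Vw^2-\big\langle F,\phi_jm+\tfrac12[\Da,\phi_j]w\big\rangle\ge-C\eps\cD_j-Ct^{-4/3}\nH w^2 .\label{fE}
\end{gather}
\end{lemma}

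\begin{proof}
The proof uses only \eqref{eqw} and the bound $\nH w\le2\eps$, and not \eqref{orth}. We may thus replace $u$, locally in time, by smooth approximating solutions while keeping $\rho$, $V$ and $F$ unchanged. All the quantities involved are continuous functions of $w\in\cH$, so it suffices to treat smooth $w$. On the support of $\theta_j$ we have $|V|\lesssim\eps$ and $c_1\le x/t\le c_N$.

Since $\px\Da$ is skew-adjoint, $\ip{\px\Da w}{\phi_jw}=-\frac12\ip{[\px\Da,\phi_j]w}w$. After integrating by parts, the middle expression in \eqref{fM} equals
$$\frac12\int\frac xt\theta_j^2w^2+\frac{1+\alpha}2\int\theta_j^2w\Da w-\int\theta_j^2\Big(Vw^2+\frac23w^3\Big)-\frac12\ip{K_{\phi_j}w}w .$$
By \eqref{c5}, the sum of the first two terms is comparable to $\cD_j$, up to $O(t^{-4/3}\nH w^2)$. The third term is $O(\eps\cD_j)$ by \eqref{prod}. The last one is $O(t^{-4/3}\nH w^2)$ by \eqref{c2}, since $\alpha-1\le\frac\alpha2$. This proves \eqref{fM}.

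The $L^2$ gradient of $E_j$ is $\phi_jm+\frac12[\Da,\phi_j]w$. Hence the left side of \eqref{fE} equals
$$\int\frac xt\theta_j^2\Big(\frac12w\Da w-Vw^2-\frac13w^3\Big)+\int\theta_j^2\Big(\frac12m^2+\frac\alpha2m\Da w\Big)-\frac12\ip m{K_{\phi_j}w}.$$
The first integral is at least $-C\eps\cD_j-Ct^{-4/3}\nH w^2$, by \eqref{c5} with $\Phi(y)=\sqrt y\,\Theta_j(y)$ and by \eqref{prod}.

The last term is $O(t^{-4/3}\nH w^2)$. Indeed, $\ip{\Da w}{K_{\phi_j}w}$ is covered by \eqref{c3}. For $\ip n{K_{\phi_j}w}$ we use \eqref{c2}, together with $\|n\|_{H^{-\alpha/2}}\lesssim\nH w$ if $\alpha\le1$, and with $\|n\|\lesssim\nH w$ if $\alpha>1$.

In the second integral, $\frac12m^2+\frac\alpha2m\Da w\ge\frac14(\Da w)^2-4n^2$ pointwise. By \eqref{prod} and \eqref{c1},
$$\|\theta_jn\|^2\lesssim\eps^2\|\theta_jw\|_{H^\alpha}^2\lesssim\eps^2\big(\|\theta_j\Da w\|^2+\cD_j+t^{-5/3}\nH w^2\big).$$
The term $\eps^2\|\theta_j\Da w\|^2$ is absorbed by $\frac14\|\theta_j\Da w\|^2$, and \eqref{fE} follows.
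\end{proof}

With the convention $1/c_{N+1}=0$, define
$$\cF=\sum_{j=1}^N\Big((c_j^{-2}-c_{j+1}^{-2})E_j+(c_j^{-1}-c_{j+1}^{-1})M_j\Big)=\int h\Big(\frac12w\Da w-Vw^2-\frac13w^3\Big)+\frac12\int gw^2,$$
where $h=\sum_jc_j^{-2}\psi_j$ and $g=\sum_jc_j^{-1}\psi_j$. All the coefficients in the sum are positive.

\begin{lemma}[Monotonicity]\label{mono}
We have $\cF'\ge C^{-1}\cD-Ct^{-4/3}\nH w^2-C\nH\cS\nH w$.
\end{lemma}

\begin{proof}
For $\eps$ small, Lemma \ref{flux} gives
$$\cF'\ge C^{-1}\cD-Ct^{-4/3}\nH w^2-\int(h\dot V+gV_x)w^2+\ip F{\nabla\cF},$$
where $\nabla\cF=\frac12(h\Da w+\Da(hw))-hn+gw$ satisfies $\|\nabla\cF\|_{H^{-\alpha/2}}\lesssim\nH w$.

By \eqref{prof}, $\dot V=-\sum_j(c_j+\ell_j)\px R_j$ and $V_x=\sum_j\px R_j$, up to $O_{L^\infty}(t^{-4/3})$. For $|x-\rho_j|\le3\beta t$ we have $h=c_j^{-2}$ and $g=c_j^{-1}$. So, by \eqref{tails},
$$-\int(h\dot V+gV_x)w^2=\sum_jc_j^{-2}\ell_j\int\px R_j\,w^2+O(t^{-4/3}\|w\|^2).$$
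Next, \eqref{tails}, \eqref{prof} and the identity $\Da R_j=R_j^2-c_jR_j$ show that
$$\|(h-c_j^{-2})\px R_j\|_{H^2}+\|(h-c_j^{-2})\Da\px R_j\|+\|(g-c_j^{-1})\px R_j\|+\|(V-R_j)\px R_j\|\lesssim t^{-4/3}.$$
Since $\cL_j\px R_j=0$, we obtain
$$\ip{\px R_j}{\nabla\cF}=c_j^{-2}\ip{\px R_j}{\cL_jw-w^2}+O(t^{-4/3}\nH w)=-c_j^{-2}\int\px R_j\,w^2+O(t^{-4/3}\nH w).$$
The terms $\ell_j\int\px R_j\,w^2$ therefore cancel. The remaining part of $\ip F{\nabla\cF}$ is bounded by $C(t^{-4/3}|\ell|+\nH\cS)\nH w$, and we conclude by \eqref{k1}.
\end{proof}

\subsection{Control of the $R_j$ directions}\label{ss:mass}

\begin{lemma}\label{mass}
Let $b_j=\ip w{R_j}+\frac12\int\psi_jw^2$ and $\varpi=t^{-1-\alpha}+\|(r,\nabla_\rho r)\|_{H^2}$. Then
$$\big|b_j'+\ip\cS{R_j}\big|\lesssim\cD+t^{-4/3}\nH w^2+\varpi(\|w\|+|\ell|)+\|\cS\|\|w\| .$$
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{mexp}
m=\cL_jw-c_jw-2(V-R_j)w-w^2 .
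\end{equation}
Using \eqref{eqw}, \eqref{orth} and \eqref{tails}, we get
$$\frac d{dt}\ip w{R_j}=-\ip m{\px R_j}+\ip F{R_j}=\int\px R_j\,w^2-\ip\cS{R_j}+O\big(\varpi(\|w\|+|\ell|)\big).$$
By \eqref{fM},
$$\frac12\frac d{dt}\int\psi_jw^2=-\int\px R_j\,w^2+\ip F{\psi_jw}+O(\cD+t^{-4/3}\nH w^2).$$
Finally, \eqref{orth} gives $\ip{\px R_k}{\psi_jw}=\ip{(\psi_j-\delta_{jk})\px R_k}w=O(\varpi\|w\|)$. Thus $|\ip F{\psi_jw}|\lesssim\varpi|\ell|+\|\cS\|\|w\|$, and we add the two identities.
\end{proof}

\subsection{Proof of Proposition \ref{key}}
We may assume that $\eta$ is small. Set
$$\cN(t)=\sup_{[t,S]}\nH w,\qquad I(t)=\nH{w(S)}+\int_t^S\nH\cS .$$
Both functions are non-increasing. Integrating the inequality of Lemma \ref{mono} gives
\begin{equation}\label{intF}
\cF(t)+C^{-1}\int_t^S\cD\le C\big(\eps^{1/3}\cN(t)^2+\cN(t)I(t)\big).
\end{equation}
By Appendix \ref{appB}, for $\eps$ small,
\begin{equation}\label{coer}
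\nH w^2\le C\cF+Cd^2,\qquad d=\begin{cases}\sum_j|\ip w{R_j}|&\text{if }\alpha>\frac12,\\[2pt]\sum_j(|z_j^+|+|z_j^-|)&\text{if }\alpha<\frac12.\end{cases}
\end{equation}

Let $\alpha>\frac12$. Since $|\cF|\lesssim\cN^2$, \eqref{intF} shows that $\int_t^S\cD\lesssim\cN^2+\cN I$. Integrating the estimate of Lemma \ref{mass} and using \eqref{k1}, we get $d(t)\lesssim\eps^{1/3}\cN(t)+I(t)$.

Let $\alpha<\frac12$. By \eqref{eqw},
$$\frac d{dt}z_j^\pm=-\ip{m+\rho_j'w}{\px Z_j^\pm}+\ip F{Z_j^\pm}.$$
We insert \eqref{mexp} and use \eqref{Z}. As $t\to\infty$, both $\|(V-R_j)\px Z_j^\pm\|$ and $\ip{\px R_k}{Z_j^\pm}$ tend to $0$, and the latter vanishes for $k=j$. Together with \eqref{k1}, this gives, for $\eps$ small,
$$\Big|\frac d{dt}z_j^\pm\mp e_{c_j}z_j^\pm\Big|\le\frac\eta N\nH w+C\nH\cS .$$
This implies \eqref{k3}. Integrating the equation of $z_j^+$ backward from $S$, and that of $z_j^-$ forward from $t$, we get $\sup_{[t,S]}d\lesssim|z(t)|+\eta\cN(t)+I(t)$.

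In both cases, \eqref{intF} and \eqref{coer} at all times of $[t,S]$ yield
$$\cN^2\lesssim(\eps^{1/3}+\eta^2)\cN^2+\cN I+I^2+|z(t)|^2 ,$$
and \eqref{k2} follows.\qed

\subsection{Proof of Proposition \ref{high}}
Set
$$\omega=1+\sum_j\omega_0(\cdot-\rho_j),\qquad\vartheta_j=\vartheta(\cdot-\rho_j),\qquad w_k=\px^kw,\qquad H_k=\int\omega w_k^2 .$$
Then $\|w\|_{H^k}^2$ is comparable to $H_k+\|w\|^2$. By \eqref{eqw},
$$\frac12H_k'=\ip{\px\Da w_k}{\omega w_k}+\frac12\int\omega_tw_k^2-\int\omega w_k\,\px^{k+1}(2Rw+2rw+w^2)+\ip{\px^kF}{\omega w_k}.$$
The terms containing $\px w_k$ in the third term add up to $\int(\omega(R+r+w))_xw_k^2$ after an integration by parts. By \eqref{decay},
$$|\omega_t|+|\omega_x|+\sum_{i=1}^{k+1}|\px^iR|\lesssim\sum_j\vartheta_j^2 .$$
So the contributions of $\omega_t$ and $R$ are bounded by $C_k\sum_j\|\vartheta_jw\|_{H^k}^2$. Lemma \ref{kato} absorbs them at the cost of $C_k\|w\|^2$.

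The contribution of $r$ is $O(t^{-4/3}\|w\|_{H^k}^2)$. The contribution of $w^2$ is $O(\|w\|_{H^2}\|w\|_{H^k}^2)$, by the Gagliardo-Nirenberg bound $\|\px^iw\,\px^{k+1-i}w\|\lesssim\|w_x\|_{L^\infty}\|w_k\|$ for $1\le i\le k$. Moreover,
$$\|w\|_{H^2}\le\|w\|^{7/8}\|w\|_{H^{16}}^{1/8}\le t^{-7/6},$$
and $\|F\|_{H^k}\lesssim t^{-4/3}$ by \eqref{k1} and Lemma \ref{mainprof}. Altogether $H_k'\ge-C_kt^{-7/6}(1+H_k)$. Hence $1+H_k(t)\le(1+H_k(S))\exp(6C_kt^{-1/6})$, which gives the result.\qed

\section{Classification of the $N$-solitons}\label{sec:class}

\subsection{Rate of convergence}

\begin{proposition}\label{apriori}
Let $\alpha\ne\frac12$ and let $u$ be an $N$-soliton. For large $t$, it has a decomposition along the main profile with
\begin{equation}\label{ap}
\nH w\lesssim t^{-\gamma},\qquad|\rho'-v|\lesssim t^{-\gamma}.
\end{equation}
Moreover, $u$ has positions $X$ for some $X\in\R^N$, and $u\in\mathcal U_T$ for all large $T$.
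\end{proposition}

\begin{proof}
Lemma \ref{mod} with $r=0$ gives a $C^1$ curve at distance $o(1)$ from $y(t)$ whose derivative tends to $c$. Hence $y(t)/t\to c$. We can then apply Lemma \ref{mod} to the main profile. This gives a decomposition with $|\rho-y|+\nH w\to0$.

Letting $S\to\infty$ in \eqref{k2}, we get $\nH{w(t)}\le C(|z(t)|+t^{-\gamma})$ for large $t$. For $\eta$ small, \eqref{k3} becomes $\frac d{dt}|z|\le-\frac{e_*}2|z|+Ct^{-\gamma}$. Thus $|z|\lesssim t^{-\gamma}$ for large $t$, and \eqref{ap} follows from \eqref{k1}. In particular $|\rho'-c|\lesssim t^{-1-\alpha}$, so that $\rho(t)=ct+X+O(t^{-\alpha})$ for some $X$. Since $\gamma>\frac32$ and $\alpha>\frac14$, we have $u\in\mathcal U_T$ for all large $T$.
\end{proof}

\subsection{The difference of two $N$-solitons}

\begin{proposition}\label{diff}
Let $T_0$ be large enough, $T\ge T_0$, $\zeta\in\mathcal B_T$ and $U=U_{T,\zeta}$. Let $u\in\mathcal U_T$, and let $\zeta'$ be the value of $z(T)$ for $u$. Then
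$$\nH{u(t)-U(t)}\le Ce^{-e_*(t-T)/2}|\zeta'-\zeta|\quad\text{for }t\ge T,\qquad|\zeta'-\zeta|\le C\|u(T)-U(T)\| .$$
\end{proposition}

\begin{proof}
Let $\rho^u$ and $\bar\rho$ be the parameters of $u$ and $U$ along the main profile. Let $\bar R_j=Q_{c_j}(\cdot-\bar\rho_j)$ and $f=U-R[\bar\rho]$. By \eqref{unif}, interpolation and \eqref{k1}, we have $\|f\|_{H^s}+|\bar\rho'-c|\lesssim t^{-4/3}$ for all $s$. The equation of $U$ and \eqref{tails} then give $\|\partial_tf\|_{H^s}\lesssim t^{-4/3}$.

\emph{First step: a new profile.} Let $U_j=\psi_jU$. For $\rho=\bar\rho(t)+a$ with $|a|\le2$, set
$$W(t,\rho)=\sum_jU_j(t,\cdot-a_j),\qquad v=\bar\rho'(t).$$
The functions
$$f_j=U_j-\bar R_j=\psi_jf+\sum_k(\psi_j-\delta_{jk})\bar R_k$$
add up to $f$. By \eqref{tails}, they satisfy $\|\px f_j\|_{H^s}+\|\partial_tf_j\|_{H^s}\lesssim t^{-4/3}$. Therefore $r=W-R[\rho]=f+\sum_j(f_j(\cdot-a_j)-f_j)$ satisfies \eqref{prof}. So $(W,v)$ is a $K$-profile, with $K$ independent of $T$ and $\zeta$.

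\emph{Second step: its error.} We claim that
\begin{equation}\label{Sa}
\nH\cS\lesssim t^{-7/3}|a| .
\end{equation}
We have
$$\cS=\sum_jF_j(\cdot-a_j)+\px\sum_{j\ne k}U_j(\cdot-a_j)U_k(\cdot-a_k),$$
where
$$F_j=\partial_tU_j-\px(\Da U_j-U_j^2)=(\partial_t\psi_j)U-[\px\Da,\psi_j]U+(\psi_j^2-\psi_j)\px(U^2)+\px(\psi_j^2)U^2 .$$
Since $U$ is a solution, $\cS=0$ for $a=0$. It therefore suffices to prove that $\|\nabla_a\cS\|_{H^1}\lesssim t^{-7/3}$.

Let $\Sigma=\{x:\min_k|x-\bar\rho_k|\ge\beta t\}$. By \eqref{tails}, for every integer $s$,
$$\|U\|_{W^{s,\infty}(\Sigma)}+\|\px U\|_{H^s(\Sigma)}\lesssim t^{-4/3},\qquad\|U\|_{L^2(\Sigma)}\lesssim t^{-5/6}.$$
Apart from the commutator, each term of $\nabla_a\cS$ involves only the values of $U$ on $\Sigma$. We get $\|\px((\partial_t\psi_j)U)\|_{H^1}\lesssim t^{-7/3}$. Each quadratic term carries a derivative on $U$ or on a cut-off, and is therefore $O_{H^1}(t^{-8/3})$.

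In the commutator, we write $U=f+\sum_k\bar R_k$. By \eqref{c4}, $\|\px[\px\Da,\psi_j]f\|_{H^1}\lesssim t^{-7/3}$. With $\tilde\psi=\psi_j-\delta_{jk}$, which vanishes for $|x-\bar\rho_k|\le3\beta t$, we have
$$\px[\px\Da,\psi_j]\bar R_k=\Da\px^2(\tilde\psi\bar R_k)-\px\big(\tilde\psi\,\px(\bar R_k^2-c_k\bar R_k)\big)=O_{H^1}(t^{-5/2-\alpha})$$
by \eqref{tails}. This proves \eqref{Sa}.

\emph{Third step: the backward estimate.} Lemma \ref{mod} with $y=\rho^u$ gives a decomposition $u=W(t,\bar\rho+a)+w$ with $\nH w\lesssim t^{-4/3}$ and $|a|\lesssim t^{-1/4}$. In the rest of the proof, $w$ and $z$ refer to this decomposition. Set
$$\cN(t)=\sup_{[t,\infty)}\nH w,\qquad P(t)=\int_t^\infty\cN<\infty.$$
By \eqref{k1} and \eqref{Sa}, $|a'|\lesssim\cN+t^{-7/3}|a|$. Since $a\to0$, this gives $|a|\lesssim P$ for $T_0$ large. Now \eqref{k2} with $S\to\infty$, and \eqref{k3}, give
\begin{equation}\label{NP}
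\cN\lesssim|z|+t^{-4/3}P,\qquad\frac d{dt}|z|\le-e_*|z|+\eta\cN+Ct^{-7/3}P .
\end{equation}
Integrating both inequalities over $[t,\infty)$, we find
$$P\lesssim\int_t^\infty|z|+t^{-1/3}P\lesssim|z|+(\eta+t^{-1/3})P.$$
For $\eta$ small and $T_0$ large, we deduce that $|a|+\cN+P\lesssim|z|$. Then \eqref{NP} gives $\frac d{dt}|z|\le-\frac{e_*}2|z|$. Since $W(t,\bar\rho)=U$, we conclude that
\begin{equation}\label{exp}
\nH{u(t)-U(t)}\lesssim|a(t)|+\nH{w(t)}\lesssim e^{-e_*(t-T)/2}|z(T)| .
\end{equation}
If $\alpha>\frac12$, then $z=0$ and $\zeta=\zeta'=0$, and the proof is complete.

\emph{Fourth step: comparison of the parameters when $\alpha<\frac12$.} We work at time $T$, and $o(1)$ refers to $T\to\infty$, uniformly in $u$ and $\zeta$. Let $\Delta=u-U$ and $\pi_j=\ip\Delta{Z_{c_j}^-(\cdot-\bar\rho_j)}$. By \eqref{prof},
$$w=\Delta+\sum_ka_k\px\bar R_k+o(1)|a|.$$
By \eqref{Z}, it follows that $z=\pi+o(1)(|a|+\|w\|)$. With \eqref{exp}, this gives $\nH\Delta\lesssim|z|\lesssim|\pi|$.

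Next, let $w^u$ and $\bar w$ be the remainders of $u$ and $U$ along the main profile, and let $\delta=\rho^u-\bar\rho$. Then
$$w^u-\bar w=\Delta+\sum_k\delta_k\px\bar R_k+o(1)|\delta| .$$
Subtracting the orthogonality conditions of $w^u$ and $\bar w$ gives $|\delta|\lesssim\|\Delta\|$. Using \eqref{Z} again, we get $\zeta'-\zeta=\pi+o(1)\|\Delta\|$. Hence the quantities $|\zeta'-\zeta|$, $|\pi|$, $\|\Delta\|$ and $\nH\Delta$ are comparable, and they control $|z(T)|$. Together with \eqref{exp}, this proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Part (1) is contained in Proposition \ref{exist}. Let $u$ be an $N$-soliton. By Proposition \ref{apriori}, it has positions $X$ and belongs to $\mathcal U_T$ for all large $T$. By Proposition \ref{diff}, $u=U_{T,\zeta}$ on $[T,\infty)$, where $\zeta$ is the value of $z(T)$ for $u$. When $\alpha>\frac12$, the only value is $\zeta=0$, which proves (3). When $\alpha<\frac12$, the two inequalities of Proposition \ref{diff} give (4).

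It remains to prove (2). We now know that $u$ is smooth on $[T,\infty)$ and satisfies \eqref{unif}. Interpolation with \eqref{ap} gives $\|w\|_{H^s}=o(t^{-1-\alpha})$, because $\gamma>1+\alpha$. Since $\|p_jA_j\|_{H^s}\lesssim t^{-3/2-\alpha}$, we obtain
\begin{equation}\label{expansion}
u=R[\rho]+\sum_j\nu_j\Lambda R_j+o(t^{-1-\alpha})\quad\text{in every }H^s .
\end{equation}
Also by \eqref{ap},
$$\rho_j'-c_j=\sum_{k\ne j}\Big(2-\frac{\kappa_j}{c_j-c_k}\Big)Q_{c_k}(\rho_j-\rho_k)+O(t^{-\gamma}).$$
These two formulas give \eqref{rate}. By \eqref{decay}, $Q_{c_k}(\rho_j-\rho_k)\sim a_0c_k^{-1/\alpha}|c_j-c_k|^{-1-\alpha}t^{-1-\alpha}$. Integrating from $t$ to $\infty$ gives \eqref{sigma}.

Finally, let $N\ge2$. All the terms of $\nu_N$ have the same sign, so $|\nu_N|\gtrsim t^{-1-\alpha}$. Suppose that $\|u(t)-R[y]\|=o(t^{-1-\alpha})$ along a sequence of times and of points $y\in\R^N$. Each $\rho_j$ then stays within a bounded distance of some $y_k$. The $\rho_j$ move apart, and the $Q_{c_k}$ are not translates of each other, so $y-\rho\to0$. By \eqref{expansion},
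$$\sum_j\big(\nu_j\Lambda R_j+(y_j-\rho_j)\px R_j\big)=O(|y-\rho|^2)+o(t^{-1-\alpha})\quad\text{in }L^2.$$
The $2N$ functions $\Lambda R_j$, $\px R_j$ are asymptotically orthogonal. Hence $\nu=o(t^{-1-\alpha})$, a contradiction.\qed

\section{The critical exponent}\label{sec:crit}

\begin{proof}[Proof of Proposition \ref{crit}]
Assume that such a solution exists. Lemma \ref{mod} with $r=0$ gives $u=R[\rho]+w$ with \eqref{orth}, $\nH w=o(t^{-1})$ and $\rho'\to c$. We use the profile $V=R$, $v_j=c_j+2q_j$. By Lemma \ref{inter},
$$\cS=2\sum_jp_j\px\big((x-\rho_j)R_j\big)+O_{H^1}(t^{-3}).$$
Thus $\nH\cS\lesssim t^{-5/2}$ and $\ip\cS{R_N}=p_N\|Q_{c_N}\|^2+O(t^{-3})$. By Subsection \ref{ss:mono}, $\ell=o(t^{-1})$. Since $\cD\lesssim t^{-1}\nH w^2$, Lemma \ref{mass} gives
$$b_N'=-p_N\|Q_{c_N}\|^2+o(t^{-5/2}).$$
Let $\tilde q=\sum_{k<N}Q_{c_k}(\rho_N-\rho_k)/(c_N-c_k)$. Then $\tilde q\gtrsim t^{-3/2}$ and $\tilde q'=p_N+o(t^{-5/2})$. Integrating from $t$ to $\infty$, we find $\delta>0$ such that, for large $t$,
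\begin{equation}\label{neg}
\ip w{R_N}=-\|Q_{c_N}\|^2\tilde q+o(t^{-3/2})\le-2\delta t^{-3/2}.
\end{equation}

We now test $w$ against a primitive of $\Lambda Q_{c_N}$, in the spirit of \cite{MM01}. With $\chi$ as in Lemma \ref{mainprof}, let
$$B(t,x)=\chi(x/t)\int_0^x\Lambda Q_{c_N},\qquad J(t)=\ip{w}{B(t,\cdot-\rho_N)}.$$
Then $\|B\|\lesssim t^{1/2}$, so that $J=o(t^{-1/2})$. Moreover $\|\partial_tB\|+\|\px B-\Lambda Q_{c_N}\|_{H^1}\lesssim t^{-1/2}$. Since $\ip{Q_c}{\Lambda Q_c}=0$ for $\alpha=\frac12$, we have $\ip{\px R_k}{B(t,\cdot-\rho_N)}=O(t^{-1/2})$ for every $k$. Therefore \eqref{eqw}, \eqref{mexp} and \eqref{Lam} give
$$J'=-\ip{\cL_Nw}{\Lambda R_N}+O\big(t^{-1/2}(\|w\|+|\ell|)+t^{1/2}\|\cS\|\big)=\ip w{R_N}+o(t^{-3/2}).$$
By \eqref{neg}, $J'\le-\delta t^{-3/2}$ for large $t$. Since $J\to0$, it follows that $J(t)\ge2\delta t^{-1/2}$. This contradicts $J=o(t^{-1/2})$.
\end{proof}

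\appendix

\section{Decay of the ground state}\label{appQ}
We have $Q=\mathsf G*Q^2$, where $\widehat{\mathsf G}=(1+|\xi|^\alpha)^{-1}$. Rotating the contour in the inversion formula gives, for $x\ne0$,
$$\mathsf G(x)=\frac{\sin(\pi\alpha/2)}\pi\int_0^\infty\frac{s^\alpha e^{-s|x|}}{|1+s^\alpha e^{i\pi\alpha/2}|^2}\,ds .$$
Hence $\mathsf G>0$, $\int\mathsf G=1$ and $|\mathsf G^{(k)}(x)|\lesssim|x|^{-1-\alpha-k}$. Moreover $|x|^{1+\alpha}\mathsf G(x)\to\pi^{-1}\Gamma(1+\alpha)\sin\frac{\pi\alpha}2$ as $|x|\to\infty$.

Let $\chi\in C_c^\infty(-\frac12,\frac12)$ equal $1$ on $[-\frac14,\frac14]$, and let $\chi_L=\chi(\cdot/L)$. For $|x|\ge L\ge1$,
$$Q^{(k)}(x)=\mathsf G^{(k)}*(\chi_LQ^2)(x)+\mathsf G*\px^k\big((1-\chi_L)Q^2\big)(x).$$
For $k=0$ and $L=|x|$, the second term is $O(L^{-2-2\alpha})$. Dominated convergence in the first term then gives the limit in \eqref{decay}.

Let $k\ge1$, and assume the bound in \eqref{decay} for the lower order derivatives. Then $s_k(L)=\sup_{|x|\ge L}|Q^{(k)}(x)|$ satisfies
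$$s_k(L)\lesssim L^{-1-\alpha-k}+L^{-1-\alpha}s_k(L/4).$$
Since $s_k$ is bounded, finitely many iterations give $s_k(L)\lesssim L^{-1-\alpha-k}$.

\section{Coercivity of the localized functional}\label{appB}
The arguments of this appendix are classical; compare \cite{MMT,CMM}. Let $\mathcal Z=\{Q_c\}$ if $\alpha>\frac12$, and $\mathcal Z=\{Z_c^+,Z_c^-\}$ if $\alpha<\frac12$. We first show that, for some $\delta>0$ and all $f\in\cH$,
\begin{equation}\label{coer1}
\ip{\cL_cf}f\ge\delta\nH f^2-\delta^{-1}\Big(\ip f{Q_c'}^2+\sum_{Z\in\mathcal Z}\ip fZ^2\Big).
\end{equation}
The form $\mathfrak b(f,g)=\ip{\cL_cf}g$ descends to $\cH/\R Q_c'$. By Theorem \ref{thQ}, every plane in this quotient contains a vector $f$ with $\mathfrak b(f,f)>0$, namely one that is orthogonal to the negative eigenfunction.

There is a vector $f_0$ with $\mathfrak b(f_0,f_0)<0$ and $\cL_cf_0\in\operatorname{span}\mathcal Z$. If $\alpha>\frac12$, take $f_0=\Lambda Q_c$ and use \eqref{Lam}. If $\alpha<\frac12$, the functions $Y_c$, $\check Y_c=Y_c(-\,\cdot)$ and $Q_c'$ are eigenfunctions of $\px\cL_c$ for distinct eigenvalues. So $Y_c$ and $\check Y_c$ span a plane in the quotient. They are isotropic, because $e_c\mathfrak b(Y_c,Y_c)=\ip{\cL_cY_c}{\px\cL_cY_c}=0$. Hence $\mathfrak b(Y_c,\check Y_c)\ne0$, and one of $f_0=Y_c\pm\check Y_c$ is suitable.

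If $f\ne0$ is orthogonal to $Q_c'$ and to $\mathcal Z$, then $\mathfrak b(f,f_0)=0$. Therefore $\mathfrak b(f,f)>0$, since otherwise the plane spanned by $f$ and $f_0$ would contain no positive vector.

If \eqref{coer1} failed for every $\delta$, there would be a sequence with $\nH{f_n}=1$ and $\limsup\mathfrak b(f_n,f_n)\le0$, converging weakly to some $f$ orthogonal to $Q_c'$ and $\mathcal Z$. Since $\int Q_cf_n^2\to\int Q_cf^2$, we would have $\mathfrak b(f,f)\le0$, so $f=0$. Then $\liminf\mathfrak b(f_n,f_n)>0$, a contradiction.

\begin{proof}[Proof of \eqref{coer}]
Choose smooth functions with $\sum_{j=0}^N\chi_j^2=1$ such that, for $j\ge1$, $\chi_j$ equals $1$ on $[c_j-2\beta,c_j+2\beta]$ and is supported in $[c_j-3\beta,c_j+3\beta]$. Let $w_j=\sqrt h\,\chi_j(x/t)w$. We have $g/h\ge c_1$ everywhere, and $g/h=c_j$ on the support of $\chi_j(\cdot/t)$ for $j\ge1$. By \eqref{c5}, \eqref{prod}, \eqref{tails} and \eqref{prof},
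$$2\cF=\sum_{j=1}^N\ip{\cL_jw_j}{w_j}+\big\||D|^{\alpha/2}w_0\big\|^2+\int\frac ghw_0^2+O(\eps^{1/3}\nH w^2).$$
The cut-offs are uniformly bounded multipliers on $\cH$, so $\nH w^2\lesssim\sum_{j=0}^N\nH{w_j}^2$. For a fixed $Z\in L^2$ and $j\ge1$, as $t\to\infty$,
$$\ip{w_j}{Z(\cdot-\rho_j)}=c_j^{-1}\ip w{Z(\cdot-\rho_j)}+o(1)\|w\|.$$
Applying \eqref{coer1} to each $w_j$ and using \eqref{orth}, we obtain \eqref{coer}.
\end{proof}

\section{Proof of the weighted estimates}\label{appC}

\begin{proof}[Proof of Lemma \ref{comm}]
Write $\mu=\xi-\xi'$. In Fourier variables, the operators $[\Da,\varphi]$ and $K_\varphi$ have kernels $\frac1{2\pi}\widehat{\Phi'}(t\mu)k_0(\xi,\xi')$ and $\frac1{2\pi}\widehat{\Phi'}(t\mu)k(\xi,\xi')$, where
$$k_0=\frac{|\xi|^\alpha-|\xi'|^\alpha}{i\mu},\qquad k=\xi\,\frac{|\xi|^\alpha-|\xi'|^\alpha}{\mu}-\alpha|\xi'|^\alpha .$$
For $\sigma>-1$ and any $M$,
\begin{equation}\label{schur}
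\int|\widehat{\Phi'}(t\mu)|\,|\mu|^\sigma\langle\mu\rangle^M\,d\mu\lesssim t^{-1-\sigma}.
\end{equation}
If $|\xi'|\le2|\mu|$, then $|k_0|\lesssim|\mu|^{\alpha-1}$ and $|k|\lesssim|\mu|^\alpha$. In the region $|\xi'|>2|\mu|$, both symbols are smooth and homogeneous, and $k$ vanishes for $\mu=0$. So $|k_0|\lesssim|\xi'|^{\alpha-1}$ and $|k|\lesssim|\mu||\xi'|^{\alpha-1}$ there. In all cases,
$$|\mu||k_0|+|k|\lesssim|\mu|^\alpha+\mathbf 1_{\alpha>1}|\mu||\xi'|^{\alpha-1}.$$
Young's inequality, \eqref{schur} and the bound $\langle\xi\rangle^s\lesssim\langle\mu\rangle^{|s|}\langle\xi'\rangle^s$ give \eqref{c1} and \eqref{c2}.

For $\alpha\le1$, \eqref{c3} follows from \eqref{c2} with $s=\frac\alpha2$. Let $\alpha>1$. Up to a constant factor, $\ip{\Da w}{K_\varphi w}$ equals
$$\iint\widehat{\Phi'}(t\mu)\,|\xi|^\alpha k(\xi,\xi')\,\hat w(\xi')\hat w(-\xi)\,d\xi\,d\xi' .$$
The change of variables $(\xi,\xi')\mapsto(-\xi',-\xi)$ allows us to replace $|\xi|^\alpha k(\xi,\xi')$ by
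$$\tilde k=\tfrac12\big(|\xi|^\alpha k(\xi,\xi')+|\xi'|^\alpha k(\xi',\xi)\big).$$
This symbol is symmetric, homogeneous of degree $2\alpha$, smooth for $|\xi'|>|\mu|$, and zero on the diagonal. By symmetry it vanishes there to second order. Hence $|\tilde k|\lesssim|\mu|^{2\alpha}+\mu^2|\xi'|^{2\alpha-2}$. Since $2\alpha-2\le\alpha$, we get
$$|\tilde k|\lesssim\mu^2\langle\mu\rangle^3\langle\xi\rangle^{\alpha/2}\langle\xi'\rangle^{\alpha/2},$$
and \eqref{schur} gives \eqref{c3}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{kato}]
Let $\chi\in C_c^\infty$ be even and equal to $1$ near $0$. Let $p(\xi)=\xi|\xi|^\alpha(1-\chi(\xi))$ and $w_k=\px^kw$. The low frequencies contribute
$$|\ip{\px\Da\chi(D)w_k}{\omega_0w_k}|\le\|\px\Da\chi(D)w_k\|_{H^k}\|\omega_0w_k\|_{H^{-k}}\lesssim\|w\|^2 .$$
The high frequencies contribute $-\frac12\ip{[ip(D),\omega_0]w_k}{w_k}$.

Let $S^{a,b}$ be the class of symbols with $|\px^i\partial_\xi^l\sigma|\lesssim\langle\xi\rangle^{a-l}\langle x\rangle^{b-i}$. We have $p\in S^{1+\alpha,0}$, $\omega_0\in S^{0,0}$ and $\omega_0'=-\vartheta^2$. By the composition formula \cite[Chapter 18]{H}, the operator $[ip(D),\omega_0]+\vartheta p'(D)\vartheta$ has its symbol in $S^{\alpha-1,-2}$. It is thus of the form $\vartheta\,\sigma(x,D)\,\vartheta$ with $\sigma\in S^{\alpha-1,0}$. Since $p'=(1+\alpha)|\xi|^\alpha$ for large $\xi$, we obtain
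$$-\frac12\ip{[ip(D),\omega_0]w_k}{w_k}\ge C^{-1}\nH{\vartheta w_k}^2-C\|\vartheta w_k\|^2-C\|\vartheta w_k\|_{H^{(\alpha-1)/2}}^2 .$$
By interpolation, the last term is absorbed by the first two.

Next, $\vartheta w_k-\px^k(\vartheta w)$ is a combination of the $\px^i(\vartheta w)$, $i<k$, whose coefficients are bounded together with all their derivatives. Since $\frac\alpha2\le1$, the right side above is at least $C^{-1}\|\vartheta w\|_{H^{k+\alpha/2}}^2-C\|\vartheta w\|_{H^k}^2$. A last interpolation between $L^2$ and $H^{k+\alpha/2}$ gives the lemma.
\end{proof}

\end{document}
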